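\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\numberwithin{equation}{section}
\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\em Proof:}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\begin{center}
{\Large\bf The fake monster superalgebra revisited}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\noindent
We give a short proof of Scheithauer's theorem that the physical states of a superstring on a 10 dimensional torus form a generalized Kac-Moody superalgebra. The generators and relations come from a single identity for the composition of bracket and cobracket. For the lattice $II_{9,1}$ the simple roots are found by evaluating the Eisenstein series $E_4$ at one point. The denominator identity is a consequence, and no automorphic products are needed.

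\section{Introduction}

In \cite{S2} Scheithauer attached to every even lattice $\Lambda$ of signature $(9,1)$ a Lie superalgebra $G$, the BRST cohomology of a chiral superstring with momenta in $\Lambda$. He computed its root multiplicities and proved that it is a simple generalized Kac-Moody superalgebra. For $\Lambda=II_{9,1}$, where $G$ is called the fake monster superalgebra, he showed that the simple roots are the positive vectors of norm zero.

His proof rests on three substantial theorems. These are Ray's characterization of generalized Kac-Moody superalgebras \cite{Ra}, which extends \cite{B2} and requires a real form of $G$, the denominator formula for such algebras \cite{GN}, and a product expansion obtained from the singular theta lift \cite{B4}. It also uses a vanishing theorem as in \cite{LZ1} and explicit calculations with massless states in three pictures. Later constructions such as \cite{HPV} and \cite{HPPV} follow the same pattern. Here we prove both results without any of this. There are three ideas.

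The first concerns generators and relations. On the positive part of $G$ let $\Delta$ be $-\frac12$ times the cobracket followed by the bracket. For root vectors $x,y$ of degrees $\bt,\ga$ we have
\[ \Delta[x,y]=[\Delta x,y]+[x,\Delta y]-(\bt,\ga)[x,y]\,. \]
Since $G$ has no real roots, $(\bt,\ga)\leq 0$. Hence $\Delta$ has positive eigenvalues on commutators, and its kernel supplies the simple root vectors. The same identity shows that the only relations among them say that proportional norm zero root spaces commute.

The second concerns the simple roots for $II_{9,1}$. A simple root of negative norm would make $G$ grow faster than its root multiplicities allow. The inequality behind this reduces to $E_4(i/\sqrt2)=4E_4(i\sqrt2)$.

The third is to let symmetry replace the calculations in the Ramond sector. A supercharge gives isomorphisms between all pictures. Schur's lemma settles the states of momentum zero, and a central element of $\Spin(8)$ shows that proportional norm zero root spaces commute.

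Several ingredients are borrowed. The cobracket is the usual one of Drinfeld \cite{D}, and $\Delta$ is the Laplacian of Kostant, Garland and Lepowsky \cite{Ko,GL} in degree one. Gabber and Kac \cite{GK} obtained defining relations from the Casimir operator, and free subalgebras of generalized Kac-Moody algebras were studied by Jurisich \cite{J}. Our point is that $\Delta$ is available before the simple roots or a Weyl vector are known. Borcherds found simple roots by specializing a denominator formula in \cite{B1}, and he related the zeros of infinite products to the growth of their exponents in \cite{B3}. The bracket is due to Lian and Zuckerman \cite{LZ2}. The homotopy in section 5.1 is the familiar light cone argument (\cite{KO}, \cite{P}). Berkovits and Zwiebach \cite{BZ} inverted picture changing by a momentum operator, of which we take a square root. The definitions of $G$ and of its bilinear form, Lemma \ref{dot}(b), and the use of supersymmetry to compare even and odd root spaces come from \cite{S2}.

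We take as known the free field description of the superstring \cite{FMS}, the general theorem on invariant forms of vertex algebras, and some classical identities for theta functions and $E_4$. Each is stated where it is used.

Section 2 collects the facts on vertex algebras. Section 3 proves a characterization theorem, independently of the other sections. Section 4 recalls the vertex algebra of the superstring. In section 5 we verify the hypotheses of the characterization theorem and determine the simple roots.

\section{Vertex algebras}

Let $V=\bigoplus_{h\in\Z}V_h$ be a vertex superalgebra with Virasoro element $\omega$, graded by the eigenvalues of $L_0$ (weights), and assume that $L_1$ is locally nilpotent. We write $|a|$ for the parity of $a$ and $a(z)=\sum a_{(n)}z^{-n-1}$. For $a$ of weight $h$ we put $a_n=a_{(n+h-1)}$. The modes called $a_n$ in \cite{S2} are our $a_{(n)}$.

\subsection{Invariant bilinear forms}

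For $a\in V_h$ let
\[ a_{(n)}^*=(-1)^h\sum_{m\geq0}\frac1{m!}(L_1^ma)_{(2h-n-m-2)}\,. \]
The following is due to Li \cite{Li}. See \cite{Ro} for weights that are not bounded below and \cite{S1} for the signs in the super case.

\begin{thm}\label{li}
Let $t$ be a linear functional on $V$ that vanishes on $L_1V_1$ and on $V_h$ for $h\neq0$. Then $(a,a')=t(a_{(-1)}^*a')$ is a supersymmetric bilinear form, different weights are orthogonal, and
\[ (a_{(n)}a',a'')=(-1)^{|a||a'|}(a',a_{(n)}^*a'')\,. \]
\end{thm}

\subsection{The product on cohomology}

Suppose that $Q$ is the zero mode of an odd state of weight 1, that $Q^2=0$, and that $Qb=\omega$ for some $b\in V_2$. Then $Q$ is a derivation of all products, $\{Q,b_n\}=L_n$ and $[Q,L_n]=0$. Put $a\cdot a'=a_{(-1)}a'$.

\begin{lem}\label{dot}
(a) The product $\cdot$ is supercommutative and associative on the cohomology of $Q$ in $V_0$ \cite{LZ2}.\\
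(b) If $t\circ Q=0$, then $(a,a')=t(a\cdot a')$ for closed $a,a'\in V_0$.
\end{lem}
\begin{pf}
If $a$ is closed, then $L_na=Qb_na$ is exact. In particular $a_{(-k)}a'$ is exact for $k\geq2$ and closed $a,a'$. So for closed states all terms on the right of
\begin{align*}
a\cdot a'\mp a'\cdot a&=\pm\sum_{k\geq1}\frac{(-L_{-1})^k}{k!}\,a'_{(k-1)}a\,,\\
(a\cdot a')\cdot a''-a\cdot(a'\cdot a'')&=\sum_{k\geq0}\big(a_{(-k-2)}a'_{(k)}\pm a'_{(-k-2)}a_{(k)}\big)a''
\end{align*}
are exact. This gives (a). For (b) note that the terms with $m\geq1$ in $a^*_{(-1)}a'$ are exact.
\end{pf}

\section{Generalized Kac-Moody superalgebras}

\subsection{Definition}

We only need algebras without real simple roots. Let $(a_{ij})$ be a countable real symmetric matrix with all $a_{ij}\leq0$, and assign a parity to each index. Let $\hat G$ be the complex Lie superalgebra with generators $e_i,f_i$ of the parity of $i$ and $h_{ij}$, subject to
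\begin{gather*}
[e_i,f_j]=h_{ij}\,,\qquad [h_{ij},e_k]=\delta_{ij}a_{ik}e_k\,,\qquad [h_{ij},f_k]=-\delta_{ij}a_{ik}f_k\,,\\
[e_i,e_j]=[f_i,f_j]=0\quad\mbox{if }a_{ij}=0\,.
\end{gather*}
A quotient of $\hat G$ by a central subspace containing the $h_{ij}$ with $i\neq j$ is a generalized Kac-Moody superalgebra. By the Jacobi identity $\hat G$ is the sum of the subalgebra generated by the $e_i$, the subalgebra generated by the $f_i$, and the span $\hat H$ of the $h_{ij}$.

\subsection{A characterization theorem}

Let $\Lambda$ be an integral lattice of signature $(r,1)$ with $r\geq1$, and let $\h=\C\otimes\Lambda$. Fix $\rho\in\Lambda$ with $\rho^2<0$ and define the height $\hgt\al=-(\al,\rho)$. We call $\al\in\Lambda$ positive, written $\al>0$, if $\al^2\leq0$ and $\hgt\al>0$. Each height has finitely many positive vectors. Positive vectors satisfy $(\bt,\ga)\leq0$, with equality exactly when they are proportional and of norm zero.

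\begin{thm}\label{char}
Let $G=\bigoplus_{\al\in\Lambda}G(\al)$ be a graded Lie superalgebra with the following properties.
\begin{enumerate}
\item Each $G(\al)$ is finite dimensional, and it is nonzero if and only if $\al^2\leq0$.
\item $G(0)=\h$ is even, and $[h,x]=(h,\al)x$ for $h\in\h$ and $x\in G(\al)$.
\item The form of $\h$ extends to an even invariant supersymmetric form $\la\,,\ra$ on $G$ that pairs $G(\al)$ nondegenerately with $G(-\al)$.
\item $[G(\bt),G(\ga)]=0$ if $\bt$ has norm zero, $\bt\neq0$, and $\ga$ is a positive multiple of $\bt$.
\end{enumerate}
Then $G$ is a simple generalized Kac-Moody superalgebra. If $\al>0$ has norm zero, all of $G(\al)$ consists of simple root vectors. Let $s(\al)\geq0$ be the total multiplicity of $\al$ as a simple root, and put
\[ F_\al=\frac{(1-e(\al))^{\dim G(\al)_0}}{(1+e(\al))^{\dim G(\al)_1}} \]
in the completed group algebra of $\Lambda$. Then
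\begin{equation}\label{den}
\prod_{\al>0}F_\al=1+\sum_{\lambda}\Big(\prod_{n\geq1}F_{n\lambda}-1\Big)-\sum_{\al>0,\ \al^2<0}s(\al)e(\al)\,,
\end{equation}
where $\lambda$ runs over the primitive positive vectors of norm zero.
\end{thm}
\begin{pf}
Let $N$ and $N^-$ be the sums of the positive and of the negative root spaces. Write $g=g^-+g^0+g^+$ according to $G=N^-\oplus\h\oplus N$. Invariance gives
\begin{equation}\label{xf}
[x,f]=\la x,f\ra\al\qquad\mbox{for }x\in G(\al),\ f\in G(-\al)\,.
\end{equation}
Let $m:N\otimes N\to N$ be the bracket. Define $\delta:N\to N\otimes N$ by
\[ \la\delta x,f\otimes g\ra=\la x,[f,g]\ra\qquad(f,g\in N^-)\,, \]
where $\la x\otimes y,f\otimes g\ra=(-1)^{|y||f|}\la x,f\ra\la y,g\ra$. For $x\in G(\bt)$ and $y\in G(\ga)$ in $N$ put
\[ \Delta=-\tfrac12m\delta\,,\qquad \Box(x\otimes y)=\Delta x\otimes y+x\otimes\Delta y-(\bt,\ga)\,x\otimes y\,. \]
All these maps preserve degree and parity.

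\medskip\noindent{\em Step 1. The basic identity.} With $N$ acting on $N\otimes N$ as usual, we claim that
\begin{equation}\label{coc}
\delta[x,y]=x.\delta y-y.\delta x+(\bt,\ga)(x\otimes y-y\otimes x)\,.
\end{equation}
We write this formula and its proof for even elements. In general the sign rule applies, so that the two terms with $y$ before $x$ acquire the factor $(-1)^{|x||y|}$. For $f,g\in N^-$ invariance and the Jacobi identity give
\[ \la\delta[x,y],f\otimes g\ra=\la[x,f],[y,g]\ra-\la[x,g],[y,f]\ra\,. \]
Using (\ref{xf}), the first term on the right is
\begin{align*}
&\la[x,f]^-,[y,g]\ra+\la[x,f],[y,g]^-\ra+\la[x,f]^0,[y,g]^0\ra\\
&\quad=-\la\delta y,[x,f]^-\otimes g\ra+\la\delta x,f\otimes[y,g]^-\ra+(\bt,\ga)\la x,f\ra\la y,g\ra\\
&\quad=\big\la(\ad x\otimes1)\delta y-(1\otimes\ad y)\delta x+(\bt,\ga)\,x\otimes y\,,\ f\otimes g\big\ra\,.
\end{align*}
Subtract the same expression with $f$ and $g$ exchanged. As $\delta x$ and $\delta y$ are antisymmetric, we get (\ref{coc}). Applying $-\frac12m$ to (\ref{coc}) and using the Jacobi identity yields
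\begin{equation}\label{lap}
\Delta m=m\,\Box\,.
\end{equation}

\medskip\noindent{\em Step 2. Generators.} For $\al>0$ let $U(\al)$ be the sum of the $G(\bt)\otimes G(\ga)$ with $\bt,\ga>0$, $\bt+\ga=\al$ and $(\bt,\ga)<0$. By property 4, $mU(\al)$ is the part of $[N,N]$ of degree $\al$.

We show by induction on the height that the eigenvalues of $\Delta$ on $G(\al)$ are real and nonnegative. By the induction hypothesis $\Box$ has positive eigenvalues on $U(\al)$. By (\ref{lap}) so has $\Delta$ on $mU(\al)$. Since $\Delta$ maps $G(\al)$ into $mU(\al)$, its other eigenvalues are zero. This completes the induction. It also shows that $\Box$ is invertible on $U(\al)$ and that $\Delta$ is invertible on $[N,N]$.

Let $E=\ker\delta$, the annihilator of $[N^-,N^-]$ in $N$. Then $\Delta E=0$, so $E\cap[N,N]=0$. Hence the dimension of $[N,N]$ in degree $\al$ is at most that of $[N^-,N^-]$ in degree $-\al$. The roles of $N$ and $N^-$ can be exchanged, so these dimensions are equal. Therefore
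\[ N=E\oplus[N,N]\,,\qquad N^-=E^-\oplus[N^-,N^-]\,, \]
where $E^-$ is the annihilator of $[N,N]$ in $N^-$. Thus $E$ generates $N$, $E^-$ generates $N^-$, and $E$ and $E^-$ are dually paired. If $\al^2=0$, then $U(\al)=0$ and so $G(\al)\subset E$.

Choose a homogeneous basis $e_i\in G(\al_i)$ of $E$ and $f_j\in E^-$ with $\la e_i,f_j\ra=\delta_{ij}$. The element $[e_i,f_j]$ is orthogonal to $N^-$ because $e_i\in E$, and orthogonal to $N$ because $f_j\in E^-$. So it lies in $\h$, and (\ref{xf}) gives $[e_i,f_j]=\delta_{ij}\al_i$.

\medskip\noindent{\em Step 3. Relations.} Put $a_{ij}=(\al_i,\al_j)$. Let $\hat N$ be the Lie superalgebra generated by the $e_i$ with the relations $[e_i,e_j]=0$ for $a_{ij}=0$. We show by induction on the height that the surjection $\hat N\to N$ is injective in degree $\al$.

Identify $\hat N$ with $N$ in smaller heights. Then the bracket of $\hat N$ defines a map $\hat m$ on the degree $\al$ part of $N\otimes N$. The derivation of (\ref{lap}) from (\ref{coc}) used only skew symmetry and the Jacobi identity. These hold in $\hat N$, so in degree $\al$ we have
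\[ -\tfrac12\,\hat m\,\delta\,m=\hat m\,\Box\,. \]
An element of the kernel lies in $[\hat N,\hat N]$, since $E\cap[N,N]=0$. By the relations of $\hat N$ it has the form $\hat mu$ with $u\in U(\al)$, and $mu=0$. Write $u=\Box u'$ with $u'\in U(\al)$. Then $\Delta mu'=mu=0$, so $mu'=0$. Hence $\hat mu=-\frac12\hat m\delta mu'=0$. Thus $\hat N=N$, and the same holds for $N^-$.

\medskip\noindent{\em Step 4. Conclusion.} The $\al_i$ span $\h$, so there is a surjection $\hat G\to G$ with $h_{ij}\mapsto\delta_{ij}\al_i$. By step 3 its kernel lies in $\hat H$. An element $h\in\hat H$ with image $h'$ acts on $e_k$ and $f_k$ by $\pm(h',\al_k)$, so the kernel is central. Hence $G$ is a generalized Kac-Moody superalgebra with simple roots $\al_i$.

A nonzero ideal of $G$ is graded by property 2, and by (\ref{xf}) it contains some $h\neq0$ in $\h$. It then contains $G(\bt)$, and hence $\bt$, for every root $\bt$ with $(h,\bt)\neq0$. These roots span $\h$, because two hyperplanes cannot cover the lattice points of an open cone. So the ideal is $G$.

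By step 3 the enveloping algebra of $N$ is a free product. The factors are the enveloping algebras of the abelian superalgebras $\bigoplus_{n\geq1}G(n\lambda)$ and the tensor algebra on the $e_i$ with $\al_i^2<0$. Let $\chi$ be the character of the free product and $\chi_j$ that of the $j$th factor. The reduced words beginning in the $j$th factor have character $(\chi_j-1)\chi/\chi_j$. Summing over $j$ gives $\chi^{-1}-1=\sum_j(\chi_j^{-1}-1)$. By the Poincar\'e-Birkhoff-Witt theorem this is (\ref{den}).
\end{pf}

\section{The vertex algebra of the compactified superstring}

From now on $\Lambda$ is even of signature $(9,1)$. We recall the free field description of the superstring from \cite{FMS}, in the lattice notation of \cite{S2}.

\subsection{The vertex algebra}

Let $E_{5,1}\subset\mathbb R^{5,1}$ be the lattice generated by $(\frac12,\dots,\frac12)$ and the integral vectors with even coordinate sum. Put $\phi=(0,\dots,0,1)$, so that $\phi^2=-1$, and let $\chi,\sigma$ be an orthonormal basis of $\Z^2$. In the vertex superalgebra of the lattice $\Lambda\oplus E_{5,1}\oplus\Z^2$ put $b=e^{-\sigma}$, $c=e^\sigma$, $\eta=e^{-\chi}$ and $\xi=e^\chi$. Let $V$ be the subalgebra generated by $b,c,\eta,\partial\xi$ and the $e^\mu$ with $\mu\in\Lambda\oplus E_{5,1}$. This is the GSO-projected small algebra $V_S^{GSO}$ of \cite{S2}.

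The Virasoro element $\omega$ is the usual one plus $\theta(-2)$, where $\theta=-\phi+\frac12\chi+\frac32\sigma$. Thus $e^\mu$ has weight $\frac12\mu^2-(\mu,\theta)$. The weights of $V$ are integers and $L_1$ is locally nilpotent.

The $\Lambda$-component of the lattice degree of a state is its momentum, and $V(\al)$ is the subspace of momentum $\al$. If $\phi,\chi,\sigma$ occur in the degree with coefficients $x,y,z$, the state has picture $p=x+y$ and ghost number $n=z-y$. Its parity is $n+2p$.

Before the GSO projection the states carry the modes of the bosons $h(n)$ and the fermions $\psi^h$ for $h\in\h$, and those of the superghosts $\bt=\partial\xi\,e^{-\phi+0\chi}$ and $\ga=e^{\phi-\chi}$, normalized so that
\begin{gather*}
[h(m),h'(n)]=m(h,h')\delta_{m+n,0}\,,\qquad\{\psi^h_r,\psi^{h'}_s\}=(h,h')\delta_{r+s,0}\,,\\
\{b_m,c_n\}=\delta_{m+n,0}\,,\qquad[\ga_r,\bt_s]=\delta_{r+s,0}\,.
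\end{gather*}
All other pairs supercommute, with $\psi,b,c$ odd. The indices $r,s$ lie in $\Z+\frac12+p$.

For $p=-\frac12,-1,-\frac32$ the states of momentum $\al$ and picture $p$ in $\ker b_0$ form a Fock space. It is freely generated by the negative modes, together with $\ga_0$ if $p=-\frac12$ and $\bt_0$ if $p=-\frac32$, from ground states of ghost number 1.
\begin{itemize}
\item For $p=-1$ the ground state is $|\al\ra=c\,e^{-\phi}e^\al$, of weight $\frac12\al^2-\frac12$. The states that belong to $V$ are those of integral weight.
\item For $p=-\frac12,-\frac32$ the ground states are $c\,e^{\epsilon+p\phi}e^\al$ with $\epsilon\in\{\pm\frac12\}^5$, of weight $\frac12\al^2$. Such a state belongs to $V$ if the number of minus signs in $\epsilon$ is odd for $p=-\frac12$ and even for $p=-\frac32$. Each mode of $\psi,\bt,\ga$ reverses this condition.
\end{itemize}

\subsection{The symmetries}

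Let $L^M_n$ and $G^M_r$ be the modes of the matter Virasoro element and of the supercurrent $\tau^M=\sum x_\mu(-1)\psi^{x^\mu}$, where $x_\mu,x^\mu$ are dual bases of $\h$. The BRST operator has the form
\begin{equation}\label{brst}
Q=\sum_nc_{-n}L_n^M+\sum_r\ga_{-r}G_r^M+(\mbox{terms in the ghosts alone})\,.
\end{equation}
It satisfies $Q^2=0$ and $Qb=\omega$, raises the ghost number by 1, and preserves momentum and picture. It is the zero mode of the BRST current, a state of weight 1 in $V$ which is killed by $L_1$ after adding a total derivative.

The state
\begin{equation}\label{pco}
X=Q\xi=c\,\partial\xi+\tau^Me^\phi+\partial(\eta\,e^{2\phi}b)+\partial\eta\,e^{2\phi}b
\end{equation}
lies in $V$. It is even and closed, has weight 0, ghost number 0 and picture 1, and $L_1X=QL_1\xi=0$. We also write $X$ for the picture changing operator $a\mapsto X\cdot a$. This operator equals $\{Q,\xi_0\}$, so it commutes with $Q$, and $[b_0,X]=[L_0,\xi_0]=0$.

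The group $\Spin(\h)=\Spin(10,\C)$ acts linearly on the bosons, and on the fermionic part through the zero modes of the currents $\psi^h\psi^{h'}$. It fixes $\tau^M$, $\omega$ and the ghosts. The stabilizer of $\al\in\Lambda$ therefore acts on $\bigoplus_{n\in\Z}V(n\al)$ by automorphisms that fix $e^{n\al}$ and commute with $Q$, $X$ and $b_0$. The states $e^{\epsilon-\phi/2}$ in $V$ span a half spin representation $S$. The states $e^{\epsilon-3\phi/2}$ in $V$ span the other one, $S'$.

\section{The Lie superalgebra of physical states}

\subsection{The cohomology spaces}

Let $C=V_0\cap\ker b_0$. Since $\{b_0,c_0\}=1$, we have $C=b_0V_0$. The operators $Q$ and $X$ act on $C$. Let $C(\al)_{p,n}$ be the part of momentum $\al$, picture $p$ and ghost number $n$. By the Fock space description it is finite dimensional for $p=-\frac12,-1,-\frac32$. We write $\cH(\al)_p$ for the cohomology of $Q$ at $C(\al)_{p,1}$, and $\cH$ for the sum of all $\cH(\al)_p$. Define $c(n)$ by
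\[ \sum_n c(n)q^n=8\prod_{m\geq1}\Big(\frac{1+q^m}{1-q^m}\Big)^8\,. \]

\begin{prop}\label{ng}
Let $\al\neq0$. Choose norm zero vectors $k,k'\in\h$ with $(k,k')=1$ and $(k,\al)\neq0$, and let $W=\{k,k'\}^\perp$. Let $T(\al)$ be the space of states of weight 0 obtained from $|\al\ra$ by the modes $w(-n)$ and $\psi^w_{-r}$ with $w\in W$. Then $\cH(\al)_{-1}\cong T(\al)$, as $\Spin(W)$-modules if $\al\perp W$, and
\[ \dim\cH(\al)_{-1}=c(-\tfrac12\al^2)\,. \]
\end{prop}
\begin{pf}
The complex $\bigoplus_nC(\al)_{-1,n}$ is finite dimensional. Grade it by giving $k'(n)$ and $\psi_r^{k'}$ degree $1$, $k(n)$ and $\psi_r^k$ degree $-1$, where $n\neq0$, and all other modes degree 0. By (\ref{brst}), $Q$ has components of degrees $1,0,-1$, and the first is $(k,\al)d$ with
\[ d=\sum_{n\neq0}c_{-n}k'(n)+\sum_r\ga_{-r}\psi_r^{k'}\,. \]
The operator
\[ K=\sum_{n\neq0}b_nk(-n)-\sum_rr\,\bt_r\psi^k_{-r} \]
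acts on the complex and has degree $-1$. The commutation relations give
\begin{align*}
\{d,K\}={}&\sum_{n>0}\big(k(-n)k'(n)+k'(-n)k(n)+n\,b_{-n}c_n+n\,c_{-n}b_n\big)\\
&+\sum_{r>0}r\big(\psi^k_{-r}\psi^{k'}_r+\psi^{k'}_{-r}\psi^k_r+\bt_{-r}\ga_r-\ga_{-r}\bt_r\big)\,.
\end{align*}
This operator measures the weight carried by the modes outside $W$. It is diagonal with kernel $T(\al)$.

Now $\{Q,K\}$ equals $(k,\al)\{d,K\}$ plus terms of negative degree. So its generalized kernel has a filtration with associated graded space $T(\al)$, and in particular lies in ghost number 1. The sum of the other generalized eigenspaces is a subcomplex on which $\{Q,K\}$ is invertible, so it is acyclic. Hence the cohomology is the generalized kernel. If $\al\perp W$, all these operators commute with the reductive group $\Spin(W)$.

Finally, $\dim T(\al)$ is the coefficient of $q^{(1-\al^2)/2}$ in $\prod(1+q^{m-1/2})^8(1-q^m)^{-8}$. The exponent is in $\Z+\frac12$, so Jacobi's identity
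\[ \prod_{m\geq1}(1+q^{m-1/2})^8-\prod_{m\geq1}(1-q^{m-1/2})^8=16q^{1/2}\prod_{m\geq1}(1+q^m)^8 \]
shows that this coefficient is $c(-\frac12\al^2)$.
\end{pf}

For $h\in\h$ and $s\in S$ put $P_h=\pm\psi^h_{-1/2}|0\ra$ and $Q_s=c_{(-1)}s$. The overall sign of the $P_h$ is fixed in Proposition \ref{susy}.

\begin{prop}\label{zero}
The maps $h\mapsto P_h$ and $s\mapsto Q_s$ give isomorphisms $\h\cong\cH(0)_{-1}$ and $S\cong\cH(0)_{-1/2}$. Moreover $X\cH(0)_{-3/2}=0$.
\end{prop}
\begin{pf}
From the Fock space description we read off the $\Spin(\h)$-modules $C(0)_{p,n}$ for $n=0,1,2$. They are $\C,\h,\C$ for $p=-1$, and $0,S,S'$ for $p=-\frac12$. Also $C(0)_{-3/2,1}\cong S'$. By Schur's lemma the maps $Q$ and $X$ in question vanish.
\end{pf}

\subsection{The Lie bracket}

For $u,v\in C$ put $\bar u=|u|+1$ and
\begin{equation}\label{br}
\{u,v\}=(-1)^{|u|}(b_{-1}u)_{(0)}v=(-1)^{|u|}b_0(u\cdot v)\,.
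\end{equation}
The second equality is the commutator formula for $b_0=b_{(1)}$ and $u_{(-1)}$. On $\cH(\al)_p$ we have $\bar u=2p$ mod 2.

\begin{prop}\label{lie}
With the parity $\bar u$ and the bracket (\ref{br}), $\cH$ is a Lie superalgebra graded by momentum and picture, and
\[ X\{u,v\}=\{Xu,v\}=\{u,Xv\}\,. \]
\end{prop}
\begin{pf}
On $V_0$ the operator $b_0$ anticommutes with $Q$, so it maps the cohomology of $V_0$ to that of $C$. Hence the bracket is defined on $\cH$. Skew symmetry and the rule for $X$ follow from Lemma \ref{dot}(a) and $[b_0,X]=0$.

Write $\hat u=b_{-1}u$, so that $\ad u=(-1)^{|u|}\hat u_{(0)}$. As $b_{(0)}\hat u=0$, the operator $b_{-1}=b_{(0)}$ supercommutes with $\hat u_{(0)}$. Hence $b_{-1}\{u,v\}=-\hat u_{(0)}\hat v$. Now $(\hat u_{(0)}\hat v)_{(0)}=[\hat u_{(0)},\hat v_{(0)}]$ gives $\ad\{u,v\}=[\ad u,\ad v]$.
\end{pf}

\begin{prop}\label{susy}
(a) For a suitable sign, $X\{P_h,u\}=(h,\al)u$ for all $u\in\cH(\al)_p$.\\
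(b) $\{Q_s,Q_{s'}\}=P_{\Gamma(s,s')}$ for a surjective symmetric $\Spin(\h)$-equivariant map $\Gamma:S\otimes S\to\h$.\\
(c) For $\al\neq0$ the map $X:\cH(\al)_p\to\cH(\al)_{p+1}$ is bijective. If $(\Gamma(s,s),\al)\neq0$, so is $\ad Q_s:\cH(\al)_p\to\cH(\al)_{p-1/2}$. For each $\al\neq0$ such an $s$ exists.
\end{prop}
\begin{pf}
(a) We compute $XP_h$ from (\ref{pco}). The first term contributes 0 because $c(z)c=O(z)$. The second contributes $\pm c\,h(-1)$, because $\tau^M(z)\psi^h=h(-1)z^{-1}+\dots$ and $e^\phi(z)e^{-\phi}=\pm z+\dots$. By lattice degree and weight the last two contribute a multiple of $\ga\psi^h$, which $b_{-1}$ kills. Choose the sign so that $b_{-1}XP_h=-h(-1)$. Then $\ad XP_h=h(0)$.

(b) By Proposition \ref{zero} the formula defines a symmetric equivariant map $\Gamma$. We have $\{Q_s,Q_{s'}\}=-c_{(-1)}s_{(0)}s'$. If $\epsilon$ and $\epsilon'$ agree in exactly one place, then $(\epsilon-\frac12\phi,\epsilon'-\frac12\phi)=-1$, and so $s_{(0)}s'\neq0$ for the corresponding basis vectors of $S$. Thus $\Gamma\neq0$, and $\Gamma$ is onto since $\h$ is irreducible.

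(c) The operators $X$ and $\ad Q_s$ commute. By (a) and (b),
\[ 2X(\ad Q_s)^2=(\Gamma(s,s),\al)\qquad\mbox{on }\bigoplus_p\cH(\al)_p\,. \]
The vectors $\Gamma(s,s)$ span $\h$, so the right side is nonzero for some $s$.
\end{pf}

Let $\tilde G$ be the superspace with $\tilde G(\al)_0=\cH(\al)_{-1}$ and $\tilde G(\al)_1=\cH(\al)_{-1/2}$. Put $[u,v]=\{u,v\}$ if $u$ and $v$ are both odd, and $[u,v]=X\{u,v\}$ otherwise. The three terms of a Jacobi identity then contain the same power of $X$, so $\tilde G$ is a Lie superalgebra by Proposition \ref{lie}.

The {\em Lie superalgebra of physical states} $G$ is obtained from $\tilde G$ by omitting the summand $\tilde G(0)_1$. The component of any bracket in $\tilde G(0)_1$ lies in $X\cH(0)_{-3/2}=0$, so $G$ is an ideal of $\tilde G$. We identify $G(0)$ with $\h$ by $P_h\mapsto h$.

\subsection{The bilinear form and the roots of norm zero}

\begin{prop}\label{form}
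The form of $\h$ extends to an even invariant supersymmetric form on $G$ that pairs $G(\al)$ nondegenerately with $G(-\al)$.
\end{prop}
\begin{pf}
Let $\mu=3\sigma-2\phi$, and let $t$ be the coefficient of $e^\mu$, a state of weight 0, ghost number 3 and picture $-2$. The states of $V_1$ of lattice degree $\mu$ are the $y(-1)e^\mu$ with $y\perp\chi$, and
\[ L_1y(-1)e^\mu=(y,\mu-2\theta)e^\mu=-(y,\chi)e^\mu=0\,. \]
So Theorem \ref{li} gives a form $(\,,)$ on $V$. It pairs states of opposite parity and is therefore symmetric. Its radical is an ideal not containing 1. But a nonzero ideal of $V$ contains some $e^\nu$ with $\nu\perp\chi$, as one sees by applying the modes of $\eta$, $\partial\xi$ and the Heisenberg algebra, and then it contains 1. Hence the form is nondegenerate.

Since $L_1$ kills $b$, $X$ and the BRST current, we have $b_0^*=b_0$, $X^*=X$ and $Q^*=-Q$. In particular $t\circ Q=0$. Define a form on $C=b_0V_0$ by
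\[ B(u,b_0a)=(u,a)\,. \]
It is well defined because $\ker b_0=\operatorname{im}b_0$ is orthogonal to $u$. It is nondegenerate because $(\,,)$ is. The three adjoint formulas give
\[ B(u,v)=(-1)^{\bar u}B(v,u)\,,\quad B(Xu,v)=B(u,Xv)\,,\quad B(Qu,v)=\pm B(u,Qv)\,. \]
The form $B$ pairs $C(\al)_{p,n}$ with $C(-\al)_{-2-p,2-n}$. For $p=-\frac12,-1,-\frac32$ these spaces are finite dimensional, so $B$ pairs $\cH(\al)_p$ nondegenerately with $\cH(-\al)_{-2-p}$.

For $u,v,w\in\cH$, formula (\ref{br}) and Lemma \ref{dot}(b) give
\[ B(u,\{v,w\})=(-1)^{|v|}t(u\cdot v\cdot w)\,,\qquad B(\{u,v\},w)=(-1)^{\bar w+|u|}t(w\cdot u\cdot v)\,. \]
Both vanish unless $|u|+|v|+|w|$ is odd. In that case $w$ commutes with $u\cdot v$ and the signs agree. So $B$ is invariant.

Put $\la u,v\ra=B(u,v)$ on the even part of $G$ and $\la u,v\ra=B(X^{-1}u,v)$ on the odd part, using Proposition \ref{susy}(c). This form is supersymmetric and nondegenerate. Let $u,v,w$ have total momentum 0. If two of them are odd and one is even, both $\la[u,v],w\ra$ and $\la u,[v,w]\ra$ equal $B(\{u,v\},w)$. If all are even, both equal $B(\{u,Xv\},w)$. In the other cases both vanish. Finally, the restriction to $\h$ is nondegenerate and $\Spin(\h)$-invariant, so after rescaling it is the given form.
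\end{pf}

\begin{prop}\label{null}
Let $\lambda\in\Lambda$ be primitive of norm zero. Then $[G(m\lambda),G(n\lambda)]=0$ whenever $m$, $n$ and $m+n$ are nonzero.
\end{prop}
\begin{pf}
Choose $k$ of norm zero with $(k,\lambda)=1$ and let $W=\{k,\lambda\}^\perp$. Under $\Spin(W)=\Spin(8,\C)$ the module $S$ is the sum $S_+\oplus S_-$ of the two half spin representations. The infinitesimal boost that has eigenvalue $1$ on $k$, $-1$ on $\lambda$ and $0$ on $W$ acts on $S_\pm$ by $\pm\frac12$. Since $\Gamma$ is equivariant and onto, $\Gamma(S_+,S_+)=\C k$. So $\Gamma(s,s)=k$ for some $s\in S_+$.

The center of $\Spin(W)$ contains an element $z$ acting as $-1$ on $W$ and as $1$ on $S_+$. It acts on $\bigoplus_nG(n\lambda)$ as an automorphism. For $n\neq0$ the space $T(n\lambda)$ consists of the states $\psi^w_{-1/2}|n\lambda\ra$, so $z=-1$ on $G(n\lambda)_0$ by Proposition \ref{ng}. The isomorphism $\ad Q_s:G(n\lambda)_1\to G(n\lambda)_0$ commutes with $z$, so $z=-1$ on all of $G(n\lambda)$. For $u\in G(m\lambda)$ and $v\in G(n\lambda)$ we get $-[u,v]=z[u,v]=[zu,zv]=[u,v]$.
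\end{pf}

\subsection{The main theorems}

We can now prove the two main theorems of \cite{S2}.

\begin{thm}\label{main}
For every even lattice $\Lambda$ of signature $(9,1)$ the following hold.
\begin{enumerate}
\item $G$ is graded by $\Lambda$ and carries an invariant supersymmetric form under which $G(\al)$ and $G(-\al)$ are dual.
\item $H=G(0)$ is even, abelian, selfcentralizing and isometric to $\C\otimes\Lambda$, and $h\in H$ acts on $G(\al)$ by $(h,\al)$.
\item For $\al\neq0$ both $G(\al)_0$ and $G(\al)_1$ have dimension $c(-\frac12\al^2)$. So the roots are the nonzero vectors of norm at most zero.
\item The $N=1$ supersymmetry algebra acts on $G$ by derivations.
\item If $\al,\bt$ are proportional roots of norm zero and $\al+\bt\neq0$, then $G(\al)$ and $G(\bt)$ commute.
\item $G$ is simple and is a generalized Kac-Moody superalgebra.
\end{enumerate}
\end{thm}
The condition $\al+\bt\neq0$ is tacit in \cite{S2}. It is necessary by (\ref{xf}).

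\medskip
\begin{pf}
Statement 1 is Proposition \ref{form}. Statement 2 follows from it and Proposition \ref{susy}(a). Statement 3 follows from Propositions \ref{ng} and \ref{susy}(c).

In $\tilde G(0)=\h\oplus S$ the $P_h$ are central and $[Q_s,Q_{s'}]=P_{\Gamma(s,s')}$. As $\h$ occurs only once in $S\otimes S$, the map $\Gamma$ is a nonzero multiple of the pairing given by the $\Gamma$-matrices. So $\tilde G(0)$ is the $N=1$ supersymmetry algebra, and it acts on the ideal $G$. This is statement 4.

Statement 5 is Proposition \ref{null}. Now Theorem \ref{char} applies and gives statement 6.
\end{pf}

\begin{thm}\label{roots}
For $\Lambda=II_{9,1}$ the simple roots of $G$ are exactly the positive vectors of norm zero. Each has even multiplicity 8 and odd multiplicity 8.
\end{thm}
\begin{pf}
By Theorem \ref{char} and $c(0)=8$ it remains to show that $s(\al)=0$ for $\al^2<0$. Write $II_{9,1}=E_8\oplus II_{1,1}$ and $\al=(v,m,n)$ with $\al^2=v^2-2mn$. Take $\rho=(0,1,1)$, so that $\hgt\al=m+n$. Substituting $x^{\hgt\al}$ for $e(\al)$ in (\ref{den}) gives an identity of power series
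\begin{equation}\label{spec}
\Phi(x)=\Phi_0(x)-M(x)\,,
\end{equation}
where $M(x)=\sum_{\al^2<0}s(\al)x^{\hgt\al}$ has nonnegative coefficients, and
\[ \Phi(x)=\prod_{\al>0}\Big(\frac{1-x^{\hgt\al}}{1+x^{\hgt\al}}\Big)^{c(-\al^2/2)},\qquad \Phi_0(x)=1+\sum_\lambda\big(f(x^{\hgt\lambda})-1\big) \]
with $f(q)=\prod_{m\geq1}\big(\frac{1-q^m}{1+q^m}\big)^8$. Let $x_0=e^{-\sqrt2\,\pi}$.

\medskip\noindent{\em The product $\Phi$ converges for $|x|<x_0$.} For $t>0$ we have
\[ \sum_{m\geq1}\log\frac{1+e^{-mt}}{1-e^{-mt}}=\sum_{j\ \rm odd}\frac2{j(e^{jt}-1)}\leq\frac{\pi^2}{4t}\,, \]
and therefore $c(N)\leq8\exp(Nt+2\pi^2/t)$. A positive vector of height $\ell$ has $-\frac12\al^2\leq mn\leq\frac14\ell^2$. Taking $t=2\sqrt2\,\pi/\ell$ gives $c(-\frac12\al^2)\leq8x_0^{-\ell}$. There are $O(\ell^9)$ such vectors. Hence the product converges absolutely for $|x|<x_0$, and $\Phi(x)>0$ for $0<x<x_0$.

\medskip\noindent{\em The sum $\Phi_0$ vanishes at $x_0$.} Regard $E_4(q)=1+240\sum\sigma_3(n)q^n$ as a series in $q=e^{2\pi i\tau}$. We use the following classical facts (\cite{Se}, chapter VII, and \cite{HW}, chapters XIX and XX). The series $E_4$ is the theta function of $E_8$ and is modular of weight 4. The Hecke relation is $\sigma_3(m)\sigma_3(n)=\sum_{d|(m,n)}d^3\sigma_3(mn/d^2)$. By Gauss' product formula and Jacobi's eight squares theorem,
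\[ f(q)=\Big(\sum_{n\in\Z}(-q)^{n^2}\Big)^8=1+16\sum_{n\geq1}\sum_{d|n}(-1)^dd^3q^n=\frac{16E_4(q^2)-E_4(q)}{15}\,. \]
Let $\mu$ run over all positive vectors of norm zero. Then
\[ 1+\sum_\lambda\big(E_4(x^{\hgt\lambda})-1\big)=1+240\sum_\mu\sum_{d\geq1}d^3x^{d\hgt\mu}\,. \]
The vectors $\mu=(0,m,0)$ and $(0,0,n)$ contribute $2(E_4(x)-1)$. For $m,n\geq1$ there are $240\sigma_3(mn)$ vectors $\mu=(v,m,n)$, and by the Hecke relation these together contribute $(E_4(x)-1)^2$. So the whole expression is $E_4(x)^2$, and
\[ \Phi_0(x)=\frac{16E_4(x^2)^2-E_4(x)^2}{15}\,. \]
This converges for $|x|<1$. The points $x_0$ and $x_0^2$ correspond to $\tau=i/\sqrt2$ and $-1/\tau$. As $\tau^4=\frac14$, modularity gives $E_4(x_0^2)=\frac14E_4(x_0)$. Hence $\Phi_0(x_0)=0$.

\medskip
By (\ref{spec}) the series $M$ converges for $|x|<x_0$, and $M(x)<\Phi_0(x)$ for $0<x<x_0$. Thus for a positive $\al$ of negative norm
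\[ 0\leq s(\al)\,x^{\hgt\al}<\Phi_0(x)\,. \]
Letting $x$ tend to $x_0$ gives $s(\al)=0$.
\end{pf}

Putting this into (\ref{den}) we recover the product expansion of \cite{B4}, Example 13.7, on which the original proof of Theorem \ref{roots} was based.

\begin{cor}
For $\Lambda=II_{9,1}$,
\[ \prod_{\al>0}\Big(\frac{1-e(\al)}{1+e(\al)}\Big)^{c(-\al^2/2)}=1+\sum_\lambda\sum_{n\geq1}a(n)\,e(n\lambda)\,, \]
where $\lambda$ runs over the primitive positive vectors of norm zero and $\sum a(n)q^n=f(q)=1-16q+112q^2-448q^3+\dots$.
\end{cor}

\end{document}
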